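\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{propn}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cory}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem*{eg}{Example}
\newtheorem*{rmks}{Remarks}
\numberwithin{equation}{section}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\ct}{ct}
\DeclareMathOperator{\rad}{rad}
\newcommand\bbf{\mathbb F}
\newcommand\bbz{\mathbb Z}
\newcommand\la{\lambda}
\newcommand\bla{{\boldsymbol\lambda}}
\newcommand\bmu{{\boldsymbol\mu}}
\newcommand\bnu{{\boldsymbol\nu}}
\newcommand\bc{{\mathbf c}}
\newcommand\cA{\mathcal A}
\newcommand\cC{\mathcal C}
\newcommand\cD{\mathcal D}
\newcommand\cH{\mathcal H}
\newcommand\cN{\mathcal N}
\newcommand\cP{\mathcal P}
\newcommand\cQ{\mathcal Q}
\newcommand\cS{\mathcal S}
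\newcommand\sh[1]{\langle#1\rangle}
\newcommand\dual{\circledast}

\title{Homomorphisms between graded Specht modules\\have non-negative degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\cH_n$ be the Iwahori--Hecke algebra of the symmetric group $\mathfrak S_n$ over an arbitrary field, with quantum characteristic $e$. We prove that when $e\geq3$, every non-zero homogeneous homomorphism between graded Specht modules for $\cH_n$ has non-negative degree. This includes the symmetric groups in odd characteristic, and it holds even though graded decomposition numbers can involve negative powers of the grading parameter.

We deduce this from a vanishing theorem for graded $q$-Schur algebras, valid for every $e\geq2$: the $k$th extension group between two Weyl modules is zero in degrees less than $-k$. As a further consequence, the decomposition matrix of a block of a $q$-Schur algebra differs from its characteristic zero counterpart only if some off-diagonal graded decomposition number has a non-zero constant term.
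\end{abstract}

\section{Introduction}

Brundan and Kleshchev \cite{bk} showed that the Iwahori--Hecke algebras of type $A$, and among them the modular group algebras of the symmetric groups, are $\bbz$-graded. Brundan, Kleshchev and Wang \cite{bkw} then constructed a graded lift $S^\la$ of each Specht module. So each space $\Hom_{\cH_n}(S^\la,S^\mu)$ is graded, and a basic problem is to decide which degrees can occur. Degrees have been calculated for particular families, such as the Carter--Payne maps of Lyle and Mathas \cite{lm} and Forsberg Conde \cite{fc}, and the maps into hook Specht modules classified by Loubert \cite{lou}.

In characteristic zero there is a general answer. The off-diagonal graded decomposition numbers of the $q$-Schur algebra are coefficients of a canonical basis, and lie in $v\mathbb N[v]$ \cite{vv,sw,web1}. For $e\geq3$ it follows at once that a homomorphism between distinct Specht modules has positive degree. This argument is not available in positive characteristic. Evseev \cite{ev} found graded decomposition numbers containing negative powers of $v$ when $e=2$, and for larger $e$ such examples come from non-perverse parity sheaves \cite{lw,mcn} through the isomorphism theorem of Bowman, Cox and Hazi \cite{bch}. To our knowledge it has remained open whether a homomorphism between Specht modules can have negative degree when $e\geq3$.

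We show that it cannot. Our main result (Theorem~\ref{main}) concerns the graded Weyl modules $\Delta(\la)$, and says that over any field
\[
\Ext^k(\Delta(\la),\Delta(\mu))\ \text{ is concentrated in degrees }\geq-k.
\]
The statement for Specht modules (Corollary~\ref{specht}) is the case $k=0$, but our proof needs all $k$ at once. The closest earlier result that we know is the theorem of Achar and Riche \cite{ar} that standard objects in the mixed modular derived category of a flag variety are perverse. This is the corresponding inequality for Hecke categories, and it suggested the form of ours. We do not use any geometry, and there is no restriction on $e$ in terms of the number of rows or columns.

Following Chuang and Rouquier \cite{cr}, we compare an arbitrary block with Rouquier blocks by means of derived equivalences. These do not send Weyl modules to Weyl modules, but Losev's results \cite{los} on highest weight $\mathfrak{sl}_2$-categorifications allow us to control the grading shifts which arise, in one direction. The key step is to place the given block on a path between \emph{two} Rouquier blocks whose runners are in opposite orders. The equivalence along the whole path is simple enough to describe, and the estimates from its two halves then combine to give the theorem.

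The paper is organised as follows. Section~\ref{backsec} fixes notation and states the results that we quote. In Section~\ref{wallsec} we analyse a single derived equivalence, and in Section~\ref{rouqsec} we treat the two Rouquier blocks. The main results are proved in Section~\ref{mainsec}, and Section~\ref{indsec} is an index of notation.

\section{Background}\label{backsec}

Throughout, $\bbf$ is a field and $e\geq2$ is an integer. Extending $\bbf$ does not change the dimensions that we study, so we assume that $\bbf$ is algebraically closed.

\subsection{Partitions and the abacus}\label{absec}

We identify a partition with its Young diagram. The node in row $r$ and column $c$ has \emph{content} $c-r$, and its \emph{residue} is its content modulo $e$. We say that one node is \emph{below} another if it has smaller content, and we write $\ct(\la)$ for the sum of the contents of the nodes of $\la$. We write $\la\preceq\mu$ if there is a residue-preserving bijection from the nodes of $\la$ to the nodes of $\mu$ which does not decrease the content of any node. This is a partial order, and $\la\prec\mu$ implies $\ct(\la)<\ct(\mu)$.

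The abacus display of $\la$ has a bead at position $\la_j-j$ for each $j\geq1$, and a gap at every other integer. Adding a node of content $y$ moves a bead from $y-1$ to $y$. A \emph{runner} is a congruence class of positions modulo $e$.

It will be important to follow individual runners from one block to another. A \emph{configuration} is a tuple $\bc=(c_1,\dots,c_e)$ of integers, pairwise incongruent modulo $e$, with sum $\binom e2$. Given an $e$-tuple of partitions $\bla=(\la^1,\dots,\la^e)$, let $\bla(\bc)$ be the partition with beads at the positions
\[
c_a+e(\la^a_j-j)\qquad(1\leq a\leq e,\ j\geq1).
\]
We call the runner containing $c_a$ \emph{runner $a$}. The \emph{type} of $\bla$ is $(|\la^1|,\dots,|\la^e|)$, and its \emph{weight} is $\sum_a|\la^a|$. As $\bla$ ranges over the tuples of weight $w$, the partition $\bla(\bc)$ ranges over the partitions with a fixed $e$-core and $e$-weight $w$. Every $e$-core arises in this way. Define
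\[
h_\bc(\bla)=\sum_ac_a|\la^a|+e\sum_a\ct(\la^a).
\]

\begin{lemma}\label{height}
If $\bla(\bc)\prec\bmu(\bc)$, then $h_\bc(\bla)<h_\bc(\bmu)$.
\end{lemma}

\begin{proof}
A node of $\la^a$ of content $y$ moves a bead from $c_a+e(y-1)$ to $c_a+ey$, and so contributes $e(c_a+ey)-\binom e2$ to $\ct(\bla(\bc))$. Hence $\ct(\bla(\bc))-eh_\bc(\bla)$ depends only on $\bc$ and the weight.
\end{proof}

Suppose $a>b$ and $c_b\equiv c_a+1\pmod e$, and let $\bc'$ be obtained from $\bc$ by increasing $c_a$ and decreasing $c_b$ by $1$. We write $\bc\to\bc'$, and call this a \emph{move} with residue $c_b+e\bbz$. The display of $\bla(\bc')$ is obtained from that of $\bla(\bc)$ by swapping two adjacent runners.

\begin{lemma}\label{gallery}
Suppose $\bc,\bc'$ are configurations with $\lfloor(c_a-c_b)/e\rfloor\leq\lfloor(c'_a-c'_b)/e\rfloor$ for all $a>b$. Then there is a sequence of moves from $\bc$ to $\bc'$.
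\end{lemma}

\begin{proof}
The hyperplanes $x_a-x_b\in e\bbz$ cut the affine space $\sum x_a=\binom e2$ into the alcoves of the affine symmetric group, and each alcove contains exactly one configuration. A move crosses one wall, in the direction in which $x_a-x_b$ increases for $a>b$, and every such crossing is a move. A minimal gallery from $\bc$ to $\bc'$ crosses each hyperplane separating them once, and crosses no others.
\end{proof}

\subsection{Graded highest weight categories}\label{hwsec}

Let $\cA$ be the category of finite-dimensional graded modules for a graded quasi-hereditary algebra, with standard, costandard and simple modules $\Delta(\la)$, $\nabla(\la)$ and $L(\la)$. The grading shift is defined by $M\sh a_d=M_{d-a}$, and it acts on the Grothendieck group as $v^a$. In the bounded derived category $\cD=D^b(\cA)$ we put
\[
X\{a\}=X\sh a[a],\qquad\Hom^{k,d}(X,Y)=\Hom_\cD(X\sh d,Y[k]).
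\]
For modules, $\Hom^{k,d}$ is the degree $d$ part of $\Ext^k$. We write $\Hom^\bullet$ for the sum over all $k$ and $d$. A subcategory \emph{generated} by some objects always means the triangulated subcategory generated by all their grading shifts. The following facts are standard \cite{cps}.

\begin{lemma}\label{hw}\leavevmode
\begin{enumerate}
\item If $\Hom^\bullet(\Delta(\la),\Delta(\mu))$, $\Hom^\bullet(\nabla(\mu),\nabla(\la))$ or $\Hom^\bullet(\Delta(\la),L(\mu))$ is non-zero, then $\la\preceq\mu$.
\item Any $X\in\cD$ is an iterated extension of objects $\nabla(\la)\sh a[b]$, each occurring $\dim\Hom^{-b,a}(\Delta(\la),X)$ times.
\item Suppose $\Omega'\subseteq\Omega$ are lower ideals of the poset, and let $f=\Omega\setminus\Omega'$. The standard modules, the costandard modules and the simple modules labelled by $\Omega$ all generate the same subcategory $\cD_\Omega$. There is a graded highest weight category $\cA_f$ with poset $f$ and $\cD_\Omega/\cD_{\Omega'}\simeq D^b(\cA_f)$, and the quotient functor $\pi$ preserves standard and costandard modules with labels in $f$.
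\item Let $\cD_f^\Delta$ and $\cD_f^\nabla$ be generated by the $\Delta(\la)$ and the $\nabla(\la)$ respectively, for $\la\in f$. Then $\pi$ restricts to an equivalence from each of these to $D^b(\cA_f)$. Moreover, $\cD_f^\Delta$ consists of the $X\in\cD_\Omega$ with $\Hom^\bullet(X,\cD_{\Omega'})=0$.
\end{enumerate}
\end{lemma}

Let $\cP$ be the class of iterated extensions of objects $\Delta(\la)\sh a[b]$ with $a\geq b$, and define $\cQ$ in the same way using $\nabla(\la)\sh a[b]$. Both classes are stable under $\{\pm1\}$. By Lemma~\ref{hw}(2) and the orthogonality of standard and costandard modules,
\begin{equation}\label{Q}
X\in\cQ\iff\Hom^{k,d}(\Delta(\la),X)=0\text{ for all $\la$ whenever }k+d<0.
\end{equation}
So our main theorem is the assertion that $\cP\subseteq\cQ$.

\subsection{Graded Schur algebras and Specht modules}\label{schursec}

Let $\cS_n$ be Webster's weighted KLR algebra of level one and rank $n$ for the cyclic quiver with $e$ vertices, also called the diagrammatic Cherednik algebra. Let $\cC$ be the direct sum over $n$ of the categories of finite-dimensional graded $\cS_n$-modules. We need only the following properties, which are due to Webster \cite{web1,web2}; see also \cite{sw,bow}. If $A$ is a removable $i$-node of $\mu$, let $d_A(\mu)$ be the number of addable $i$-nodes of $\mu$ below $A$ minus the number of removable $i$-nodes below $A$.

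\begin{thm}\label{webster}\leavevmode
\begin{enumerate}
\item $\cS_n$ is a graded quasi-hereditary algebra whose poset is the set of partitions of $n$ with the order $\preceq$. There is a duality $\dual$ with $(M\sh a)^\dual\cong M^\dual\sh{-a}$, $L(\la)^\dual\cong L(\la)$ and $\Delta(\la)^\dual\cong\nabla(\la)$. The graded character of $\Delta(\la)$ is independent of $\bbf$.
\item $\cC$ carries a graded categorical action of $\widehat{\mathfrak{sl}}_e$, by exact functors $E_i$ and $F_i$ for $i\in\bbz/e\bbz$. The functor $E_i$ commutes with $\dual$, and $F_i$ is left adjoint to $E_i$.
\item $E_i\Delta(\mu)$ has a filtration with one factor $\Delta(\mu\setminus A)\sh{d_A(\mu)}$ for each removable $i$-node $A$ of $\mu$.
\end{enumerate}
\end{thm}

Normalise the divided power $E_i^{(s)}$ so that it commutes with $\dual$, and let $F_i^{(s)}$ be its left adjoint. By (3), duality and adjunction, both functors preserve modules with a standard filtration, and they act by the usual Fock space formula:
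\begin{equation}\label{fock}
(E_i^{(s)}\Delta(\mu):\Delta(\nu))_v=(F_i^{(s)}\Delta(\nu):\Delta(\mu))_v=v^{N(\nu,\mu)}
\end{equation}
if $\mu$ is obtained from $\nu$ by adding $s$ nodes of residue $i$, and both multiplicities are zero otherwise. Here
\[
N(\nu,\mu)=\sum_{A\in\mu\setminus\nu}\Big(\#\{\text{addable $i$-nodes of $\mu$ below }A\}-\#\{\text{removable $i$-nodes of $\nu$ below }A\}\Big).
\]
By duality, these functors also preserve modules with a costandard filtration.

By a \emph{block} of $\cC$ we mean the summand corresponding to a fixed $e$-core and $e$-weight. Once a weight is fixed, we write $\cD(\bc)$ for the derived category of the block containing the partitions $\bla(\bc)$. We write $\Delta_\bc(\bla)$, $\nabla_\bc(\bla)$, $\cP(\bc)$ and $\cQ(\bc)$ with the obvious meanings.

Now suppose $q\in\bbf^\times$ and that $e$ is minimal with $1+q+\dots+q^{e-1}=0$. Let $\cH_n$ be the Iwahori--Hecke algebra of $\mathfrak S_n$ with parameter $q$, graded as in \cite{bk}; when $q=1$ this is $\bbf\mathfrak S_n$ and $e=\operatorname{char}\bbf$. There is an idempotent $\varepsilon\in\cS_n$ with $\varepsilon\cS_n\varepsilon\cong\cH_n$ as graded algebras. Forgetting the grading, $\cS_n$ is Morita equivalent to the $q$-Schur algebra, in such a way that the $\Delta(\la)$ are the Weyl modules and $M\mapsto\varepsilon M$ is the Schur functor \cite{web1,web3,bow}.

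\begin{lemma}\label{schur}
Suppose $e\geq3$ and $0\leq k\leq e-3$. Then there is an isomorphism of graded vector spaces
\[
\Ext^k_{\cS_n}(\Delta(\la),\Delta(\mu))\cong\Ext^k_{\cH_n}(S^\la,S^\mu).
\]
\end{lemma}

\begin{proof}
The modules $\varepsilon\Delta(\la)$ and $S^\la$ are graded lifts of the same Specht module. Its endomorphism algebra is one-dimensional since $e\neq2$ (see \cite[\S3.2]{fs}), so the two lifts differ by a shift. Iterating Theorem~\ref{webster}(3) gives the graded dimension of $S^\la$ found in \cite{bkw}, so the shift is zero. Hence the Schur functor induces a degree-preserving map between the two spaces. It is bijective by \cite{dj} for $k=0$ and by \cite{hn} for $1\leq k\leq e-3$.
\end{proof}

\subsection{Rickard complexes}\label{ricksec}

Fix $i$, and omit it from the notation. The number $m$ of addable $i$-nodes minus the number of removable $i$-nodes is constant on a block. On such a block, put $\tilde F^{(s)}=F^{(s)}\sh{-s(m-s)}$. These functors commute with $\dual$, and $E^{(s)}$ and $\tilde F^{(s)}$ act on the Grothendieck group as the divided powers of the generators of $U_v(\mathfrak{sl}_2)$.

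If $m\geq0$, the \emph{Rickard complex} is a complex of functors
\[
\Theta_m=\big(\cdots\longrightarrow\tilde F^{(m+2)}E^{(2)}\sh2\longrightarrow\tilde F^{(m+1)}E\sh1\longrightarrow\tilde F^{(m)}\big),
\]
with its last term in cohomological degree $0$. Chuang and Rouquier \cite[Theorem 6.4]{cr} proved that in any $\mathfrak{sl}_2$-categorification it gives a derived equivalence from weight $m$ to weight $-m$; see \cite{ckl} for the grading. If $m<0$, we define $\Theta_m=\dual\circ\Theta_{-m}^{-1}\circ\dual$. So each move $\bc\to\bc'$ gives an equivalence $\Theta:\cD(\bc)\to\cD(\bc')$ commuting with the shifts.

\section{Crossing one wall}\label{wallsec}

In this section we show that $\Theta$ preserves both $\cP$ and $\cQ$. We first reduce to a subquotient of $\cC$ whose structure is known. The residue $i$ is fixed, except where we say otherwise.

\subsection{Families}\label{famsec}

Two partitions lie in the same \emph{family} if they have the same nodes of residues other than $i$. Read the addable and removable $i$-nodes of a partition in decreasing order of content, writing $+$ for an addable node and $-$ for a removable one. This identifies its family with the set of words $\{+,-\}^r$, for some $r\geq0$. Two words are comparable under $\preceq$ only if they have the same numbers of each sign, and then $x\preceq y$ exactly when each initial segment of $x$ contains at least as many signs $+$ as the corresponding segment of $y$.

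Consider the finitely many partitions having a prescribed number of nodes of each residue other than $i$. If $\la\preceq\mu$, then the sum of the contents of these nodes is no greater for $\la$ than for $\mu$, with equality only if $\la$ and $\mu$ lie in the same family. Ordering the families by this sum, we may write any family as $f=\Omega\setminus\Omega'$, where $\Omega'\subset\Omega$ are ideals which are unions of families.

By \eqref{fock}, $E$ and $F$ preserve the subcategories defined by $\Omega$ and $\Omega'$, and so act on $\cA_f$. This makes $\cA_f$ a \emph{basic highest weight $\mathfrak{sl}_2$-categorification} in the sense of Losev \cite{los}, whose functor $E$ is our $F$. The Rickard complexes commute with $\pi$ and preserve $\cD_f^\Delta$ and $\cD_f^\nabla$. They induce equivalences on $D^b(\cA_f)$, so by Lemma~\ref{hw}(4) the same statements hold for their inverses, and hence for $\Theta_m$ with $m<0$.

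For a word $x$, let $x^*$ be obtained by changing every sign, and let $b(x)$ be the smaller of the number of signs $+$ and the number of signs $-$. Treating $-$ as an opening bracket and $+$ as a closing bracket, we obtain the \emph{matched pairs} of $x$. Losev proves the following results, which ignore the grading and hold in any characteristic.

\begin{thm}[{\cite[Theorem 6.1 and \S7]{los}}]\label{losev}
The following hold in $\cA_f$.
\begin{enumerate}
\item $\Ext^k(\Delta(x),L(y))$ is one-dimensional if $x$ is obtained from $y$ by interchanging the two signs in each of exactly $k$ matched pairs, and is zero otherwise.
\item The Rickard complex realises Ringel duality: if $x$ has weight $m\geq0$, then $\Theta_m\nabla(x)\cong\Delta(x^*)[b(x)]$.
\end{enumerate}
\end{thm}

\subsection{The grading in a family}

We now determine the grading shifts in Theorem~\ref{losev}. Write $\delta_x=[\Delta(x)]$, and let a bar denote the involution of the Grothendieck group induced by $\dual$, so that $\overline{\delta_x}=[\nabla(x)]$.

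\begin{lemma}\label{ringel}
For every word $x$ we have $\Theta\nabla(x)\cong\Delta(x^*)\{b(x)\}$ in $D^b(\cA_f)$.
\end{lemma}

\begin{proof}
The case $m<0$ follows from the case $m>0$ by the definition of $\Theta_m$, so consider the words of length $r$ with $b$ signs $-$, where $m=r-2b\geq0$. Graded lifts of a standard module are unique up to shift, so $\Theta\nabla(x)\cong\Delta(x^*)\sh{n_x}[b]$ for some integer $n_x$.

Let $u=\delta_{+\cdots+}$, which is bar-invariant and is killed by $E$. Put $M=b(r-b)$, and let $\ell(x)$ count the pairs consisting of a $-$ and a later $+$ in $x$; then $\ell(x)+\ell(x^*)=M$. By \eqref{fock} and bar-invariance,
\[
\tilde F^{(b)}u=\sum_xv^{\ell(x)-M}\delta_x=\sum_xv^{M-\ell(x)}\overline{\delta_x},\qquad
\tilde F^{(r-b)}u=\sum_xv^{-\ell(x)}\delta_{x^*}.
\]
The complex $\Theta$ acts as $\sum_s(-v)^s\tilde F^{(m+s)}E^{(s)}$, which is Lusztig's reflection operator. By \cite[\S5.2]{lus} it sends $\tilde F^{(b)}u$ to $(-1)^bv^{M+b}\tilde F^{(r-b)}u$. Comparing coefficients of $\delta_{x^*}$ gives $n_x=b$.
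\end{proof}

\begin{eg}
Take $r=2$. Then $\nabla(+-)=\Delta(+-)$ is simple, and its projective cover $FE\nabla(+-)$ has radical $\Delta(-+)\sh1$. The complex $\Theta\nabla(+-)$ is the map from this projective cover onto its head, so it is isomorphic to $\Delta(-+)\{1\}$.
\end{eg}

\begin{propn}\label{fampos}
In $D^b(\cA_f)$ we have $\cP\subseteq\cQ$.
\end{propn}

\begin{proof}
Let $W_r$ denote the Grothendieck group of a family of words of length $r$; such a family exists for every $r$, for a suitable residue. The action of $U_v(\mathfrak{sl}_2)$ on the basis $\{\delta_x\}$ depends only on $r$. Let $T$ be the operator induced by $\Theta$. On each weight space, $T$ or its inverse is a sum of products of divided powers, with coefficients independent of $r$. So $T$ commutes with any $U_v(\mathfrak{sl}_2)$-homomorphism between the modules $W_r$. By Lemma~\ref{ringel},
\begin{equation}\label{bar}
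\overline{\delta_x}=(-v)^{b(x)}T^{-1}\delta_{x^*},
\end{equation}
so the bar involution also depends only on $r$.

Fix a position in a word, and define $\iota:W_{r-2}\to W_r$ by inserting two signs there:
\[
\iota(\delta_{xy})=\delta_{x-+y}-v\,\delta_{x+-y}.
\]
By \eqref{fock}, $\delta_{-+}-v\delta_{+-}$ is killed by $E$ and $\tilde F$, and $\iota$ is a $U_v(\mathfrak{sl}_2)$-homomorphism. With $b=b(xy)$, equation \eqref{bar} gives
\[
\overline{\iota(\delta_{xy})}=(-v)^{b+1}T^{-1}\big(\delta_{x^*+-y^*}-v^{-1}\delta_{x^*-+y^*}\big)=(-v)^bT^{-1}\iota(\delta_{x^*y^*})=\iota(\overline{\delta_{xy}}).
\]

For a word $y$, put $\gamma_y=\sum_x(-v)^{k(x)}\delta_x$, where $x$ runs over the words obtained by interchanging the signs in some matched pairs of $y$, and $k(x)$ is the number of pairs used. We claim that $\gamma_y$ is bar-invariant. If $y$ has no matched pairs then it is minimal for $\preceq$, so $\gamma_y$ is the class of the simple module $\Delta(y)$. Otherwise $y$ has an adjacent matched pair, so $\gamma_y=\iota(\gamma_{y'})$ for a shorter word $y'$, and the claim follows by induction.

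Let $d(x)$ be the degree of the one-dimensional space $\Ext^{k(x)}(\Delta(x),L(y))$ in Theorem~\ref{losev}(1). Expanding $[L(y)]$ by Lemma~\ref{hw}(2) and applying the bar involution, we find that
\[
[L(y)]-\gamma_y=\sum_{x\prec y}(-1)^{k(x)}\big(v^{-d(x)}-v^{k(x)}\big)\delta_x.
\]
The left-hand side is bar-invariant. If it is non-zero, then the coefficient of a maximal $x$ occurring is bar-invariant. Since $k(x)>0$, this is impossible unless that coefficient is zero. So $[L(y)]=\gamma_y$, and $d(x)=-k(x)$ for every $x$.

Thus $\Ext^k(\Delta(x),L(y))$ lies in degree $-k$, and each $L(y)$ lies in $\cQ$ by \eqref{Q}. Inverting the unitriangular matrix which expresses the $\gamma_y$ in terms of the $\delta_x$, we also see that every composition factor of $\Delta(x)$ has the form $L(y)\sh j$ with $j\geq0$. So $\Delta(x)\in\cQ$.
\end{proof}

\subsection{The effect of a move}\label{movesec}

For the rest of the paper, fix $w\geq0$. Choose integers $\xi_1<\dots<\xi_e$ with sum zero such that, among tuples $\bla$ of any given weight at most $w$, the \emph{level}
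\[
\omega(\bla)=\sum_a\xi_a|\la^a|
\]
determines the type of $\bla$. For instance, we may take $\xi_a=e(w+1)^a-\sum_b(w+1)^b$. All the blocks that we consider have weight at most $w$. Let $\cN_{\leq t}(\bc)$ be the subcategory of $\cD(\bc)$ generated by the $\nabla_\bc(\bla)$ with $\omega(\bla)\leq t$, and let $\cN_{<t}(\bc)=\cN_{\leq t-1}(\bc)$.

\begin{propn}\label{wall}
Suppose $\Theta:\cD(\bc)\to\cD(\bc')$ is the composite of the equivalences attached to a sequence of moves.
\begin{enumerate}
\item $\Theta\cP(\bc)\subseteq\cP(\bc')$ and $\Theta\cQ(\bc)\subseteq\cQ(\bc')$.
\item $\Theta$ maps $\cN_{\leq t}(\bc)$ onto $\cN_{\leq t}(\bc')$ for each $t$.
\item If $\omega(\bla)=t$, then $\Theta\nabla_\bc(\bla)\cong\nabla_{\bc'}(\bla)\{j\}$ in $\cD(\bc')/\cN_{<t}(\bc')$, for some integer $j$.
\end{enumerate}
\end{propn}

\begin{proof}
These properties are preserved by composition, so consider a single move, which increases $c_a$ and decreases $c_b$ with $a>b$. Let $f$ be the family of $\bla(\bc)$ for the residue of this move, and let $x$ be its word. Then $\bla(\bc')$ is the member of $f$ with word $x^*$.

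The object $\Theta\nabla_\bc(\bla)$ lies in $\cD_f^\nabla$. Its image under $\pi$ is $\Delta(x^*)\{b(x)\}$, which lies in $\cQ$ by Proposition~\ref{fampos}. Since $\pi$ is an equivalence on $\cD_f^\nabla$, we get $\Theta\nabla_\bc(\bla)\in\cQ(\bc')$.

Similarly, $\Theta\Delta_\bc(\bla)$ lies in $\cD_f^\Delta$ and has image $\Theta\Delta(x)$. Now $\Delta(x)\in\cQ$ by Proposition~\ref{fampos}, and on $D^b(\cA_f)$ the functor $\Theta$ sends $\cQ$ into $\cP$, by Lemma~\ref{ringel}. So $\Theta\Delta_\bc(\bla)\in\cP(\bc')$, and (1) is proved.

In $D^b(\cA_f)$, the cone of the natural map $\Delta(x^*)\to\nabla(x^*)$ lies in the subcategory generated by the $\nabla(y)$ with $y\prec x^*$. Lifting to $\cD_f^\nabla$, we obtain a morphism
\[
\Theta\nabla_\bc(\bla)\longrightarrow\nabla_{\bc'}(\bla)\{b(x)\}
\]
whose cone lies in the subcategory generated by the $\nabla_{\bc'}(\bnu)$ with $\bnu(\bc')\in f$ and $\bnu(\bc')\prec\bla(\bc')$. In the configuration $\bc'$, a removable $i$-node corresponds to a bead on runner $a$, and an addable $i$-node to a bead on runner $b$. So to obtain such a $\bnu$ from $\bla$, we move beads on runner $a$ to smaller positions, and move beads on runner $b$ to larger positions by the same total distance. Hence
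\[
\omega(\bnu)-\omega(\bla)=(\xi_a-\xi_b)(|\nu^a|-|\la^a|)<0.
\]
This proves (3), and (2) follows by induction on $t$.
\end{proof}

\section{Rouquier blocks}\label{rouqsec}

\subsection{Two opposite configurations}\label{oppsec}

Fix a configuration $\bc$. For a positive integer $N$, define configurations $\bc^+$ and $\bc^-$ by
\[
c^+_a=a-1+eN\xi_a,\qquad c^-_a=e-a-eN\xi_a.
\]
We use subscripts $\pm$ in place of $\bc^\pm$. We take $N>4w+4$, and large enough for the following two statements to hold.
\begin{itemize}
\item There are sequences of moves from $\bc^-$ to $\bc$ and from $\bc$ to $\bc^+$. This is possible by Lemma~\ref{gallery}.
\item If $\bla$ and $\bmu$ have the same weight, at most $w$, and $\omega(\bla)<\omega(\bmu)$, then $h_+(\bla)<h_+(\bmu)$ and $h_-(\bla)>h_-(\bmu)$. This is possible because $h_\pm\mp eN\omega$ is independent of $N$.
\end{itemize}
So for each weight at most $w$ we have equivalences
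\[
\cD(\bc^-)\xrightarrow{\ \Theta^-\ }\cD(\bc)\xrightarrow{\ \Theta^+\ }\cD(\bc^+),
\]
and we put $X(\bla)=\Theta^+\Theta^-\nabla_-(\bla)$.

By Lemma~\ref{height}, the tuples of level at most $t$ form an ideal for the configuration $\bc^+$. Let $\pi_t$ be the quotient functor from $\cN_{\leq t}(\bc^+)$ to $\cN_{\leq t}(\bc^+)/\cN_{<t}(\bc^+)$, and let $\cD_t^\Delta$ be the subcategory generated by the $\Delta_+(\bla)$ of level exactly $t$. The next lemma uses the fact that the order of the levels is reversed for $\bc^-$.

\begin{lemma}\label{long}
If $\omega(\bla)=t$, then $X(\bla)\in\cD_t^\Delta$, and $\pi_tX(\bla)\cong\pi_t\nabla_+(\bla)\{j\}$ for some integer $j$.
\end{lemma}

\begin{proof}
By Proposition~\ref{wall}, $X(\bla)$ lies in $\cN_{\leq t}(\bc^+)$ and has the stated image, and $\cN_{<t}(\bc^+)$ is generated by the $X(\bnu)$ with $\omega(\bnu)<t$. For such a $\bnu$ we have $h_-(\bnu)>h_-(\bla)$. So by Lemmas~\ref{height} and~\ref{hw}(1),
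\[
\Hom^\bullet(X(\bla),X(\bnu))\cong\Hom^\bullet(\nabla_-(\bla),\nabla_-(\bnu))=0.
\]
Now apply Lemma~\ref{hw}(4).
\end{proof}

Say that a type $\tau$ is \emph{good for $\bc^\pm$} if $\Hom^{k,d}(\Delta_\pm(\bla),\Delta_\pm(\bmu))=0$ whenever $\bla$ and $\bmu$ both have type $\tau$ and $k+d<0$.

\begin{cory}\label{transport}
A type is good for $\bc^+$ if and only if it is good for $\bc^-$.
\end{cory}

\begin{proof}
By duality we may use costandard modules in the definition. Suppose $\bla$ and $\bmu$ have the same type, and level $t$. The functor $\pi_t$ is fully faithful on $\cD_t^\Delta$, and also on the subcategory generated by the costandard modules of level $t$. So by Lemma~\ref{long} there is an integer $j$ such that
\[
\Hom^{k,d}(\nabla_-(\bla),\nabla_-(\bmu))\cong\Hom^{k+j,d-j}(\nabla_+(\bla),\nabla_+(\bmu))
\]
for all $k$ and $d$. The sum of the two indices is unchanged.
\end{proof}

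\subsection{Adding a horizontal strip}\label{pierisec}

Our next aim is to prove that every type is good. In this subsection we work with one of $\bc^+$ and $\bc^-$, and we label runners and components by their residues $0,\dots,e-1$. We say that position $j+et$ lies on runner $j$ in \emph{row} $t$. In either configuration, there are rows $z_0<\dots<z_{e-1}$, at least $N$ apart, such that for any tuple of weight at most $w$, runner $j$ is full in rows less than $z_j-w$ and empty in rows greater than $z_j+w$.

For $0\leq r\leq e-2$ and $s\geq1$, define
\[
G=F_{r+1}^{(s)}\,\big(F_{r+2}^{(s)}\cdots F_{e-1}^{(s)}\big)\,\big(F_r^{(s)}\cdots F_1^{(s)}\big)\,F_0^{(s)},
\]
where either bracketed product may be empty. This operator comes from the calculation of canonical bases for Rouquier blocks by Chuang and Tan \cite{ct} and Leclerc and Miyachi \cite{lemi}. We prove the part of their calculation that we need.

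\begin{lemma}\label{pieri}
Suppose $\bnu$ has weight at most $w-s$. Every standard factor of $G\Delta(\bnu)$ is labelled by a tuple obtained from $\bnu$ by adding $s$ nodes in total to components $r$ and $r+1$. The tuples in which only component $r$ changes are those obtained by adding a horizontal strip of size $s$, and each of these has graded multiplicity $1$.
\end{lemma}

\begin{proof}
Let $B_j$ be the set of rows occupied by beads on runner $j$, so that $B_0\subset\dots\subset B_{e-1}$. The functor $F_0^{(s)}$ chooses a set $U$ of $s$ rows, and for each $t\in U$ moves a bead from row $t-1$ of runner $e-1$ to row $t$ of runner $0$. After this there is no choice until the last step: $F_1^{(s)},\dots,F_r^{(s)}$ must carry the $s$ new beads to runner $r$, and $F_{e-1}^{(s)},\dots,F_{r+2}^{(s)}$ must carry the $s$ new gaps to runner $r+1$. This is possible exactly when $U\cap B_r=\emptyset$ and $U-1\subseteq B_{r+1}$. Runners $r$ and $r+1$ then have beads in rows $B_r\cup U$ and $B_{r+1}\setminus(U-1)$ respectively.

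Finally, $F_{r+1}^{(s)}$ moves $s$ beads from runner $r$ to runner $r+1$. A maximal interval $\{t,\dots,t'\}$ in $U$ makes such a step available in rows $t,\dots,t'-1$, in row $t-1$ if $t-1\in B_r$, and in row $t'$ if $t'\notin B_{r+1}$. No other rows are available. The last two conditions cannot both hold, because $z_r$ and $z_{r+1}$ are far apart. So one of them must hold for each interval, and every available step must be made.

If $t-1\in B_r$, the net effect of the interval is to move a bead on runner $r$ from row $t-1$ to row $t'$, passing no other bead. If $t'\notin B_{r+1}$, the net effect is to move each of the beads in rows $t-1,\dots,t'-1$ of runner $r+1$ to the next row. This proves the first statement. It also shows that the sets $U$ having only intervals of the first kind correspond bijectively to the horizontal strips of size $s$ which can be added to component $r$.

Take such a set $U$. It remains to show that the exponents in \eqref{fock} sum to zero. For $t\in U$ and $j\leq r$, let $g_j(t)$ be the number of rows less than $t$ which lie outside $B_j\cup U$. The nodes associated with $t$ make the following contributions:
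\begin{itemize}
\item $g_0(t)$ at the step $F_0^{(s)}$;
\item $g_j(t)-g_{j-1}(t)$ at the step $F_j^{(s)}$, for $1\leq j\leq r$;
\item $0$ at the step $F_j^{(s)}$ for $j\geq r+2$, because $B_{j-1}$ contains all rows less than $t$;
\item $-g_r(t)$ at the step $F_{r+1}^{(s)}$, because $U-1\subseteq B_r\cup U$.
\end{itemize}
These sum to zero.
\end{proof}

\begin{lemma}\label{peel}
Suppose $\tau$ is a type of weight at most $w$ with $\tau_r>0$ for some $r\leq e-2$. If every type of smaller weight is good for the chosen configuration, then so is $\tau$.
\end{lemma}

\begin{proof}
Write $h$ for $h_+$ or $h_-$ as appropriate. By the choice of $N$, transferring nodes from component $r$ to component $r+1$ strictly increases $h$, whatever the shapes of the components. Take $\bla$ and $\bmu$ of type $\tau$, and suppose $k+d<0$. We show that $\Hom^{k,d}(\Delta(\bla),\Delta(\bmu))=0$ by downward induction on $h(\bla)$.

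Let $s$ be the last non-zero part of $\la^r$, and let $\bnu$ be obtained from $\bla$ by deleting this part. Among the horizontal strips of size $s$ that can be added to $\nu^r$, the new row has strictly the smallest sum of contents. So by Lemma~\ref{pieri}, $\Delta(\bla)$ occurs once in $G\Delta(\bnu)$, with no shift, and every other standard factor has a larger value of $h$. By Lemma~\ref{hw}(1) there is an exact sequence
\[
0\longrightarrow K\longrightarrow G\Delta(\bnu)\longrightarrow\Delta(\bla)\longrightarrow0
\]
in which $K$ is filtered by these other factors. This gives an exact sequence
\[
\Hom^{k-1,d}(K,\Delta(\bmu))\longrightarrow\Hom^{k,d}(\Delta(\bla),\Delta(\bmu))\longrightarrow\Hom^{k,d}(\Delta(\bnu),G'\Delta(\bmu)),
\]
where $G'$ is the right adjoint of $G$. We show that both outer terms vanish.

A factor of $K$ of type $\tau$ is unshifted, so it contributes nothing by the induction on $h$. Any other factor has a larger value of $h$ than $\bmu$, so it contributes nothing by Lemmas~\ref{height} and~\ref{hw}(1).

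By \eqref{fock}, the graded multiplicity of $\Delta(\bnu')$ in $G'\Delta(\bmu)$ equals that of $\Delta(\bmu)$ in $G\Delta(\bnu')$. So by Lemma~\ref{pieri}, a standard factor of $G'\Delta(\bmu)$ is of one of two kinds. If it has the same type as $\bnu$, then it is unshifted, and it contributes nothing because this type is good. Otherwise, it has more nodes than $\bnu$ in component $r$ and correspondingly fewer in component $r+1$. Then $h(\bnu')<h(\bnu)$, so again it contributes nothing.
\end{proof}

We now return to the original labelling of the runners.

\begin{propn}\label{good}
Every type of weight at most $w$ is good for both $\bc^+$ and $\bc^-$.
\end{propn}

\begin{proof}
We use induction on the weight. A block of weight zero is semisimple, so take a type $\tau$ with $\tau_a>0$ for some $a$. Runner $a$ has residue $a-1$ in $\bc^+$ and residue $e-a$ in $\bc^-$. Since $e\geq2$, at least one of these is at most $e-2$. So $\tau$ is good for one of the two configurations by Lemma~\ref{peel}, and for the other by Corollary~\ref{transport}.
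\end{proof}

\section{Degrees of homomorphisms and extensions}\label{mainsec}

\subsection{The vanishing theorem}

\begin{thm}\label{main}
Let $\bbf$ be any field and let $e\geq2$. For all partitions $\la$ and $\mu$ of $n$ and all $k\geq0$, the graded vector space $\Ext^k_{\cS_n}(\Delta(\la),\Delta(\mu))$ is zero in degrees less than $-k$.
\end{thm}

\begin{proof}
We may assume that $\la$ and $\mu$ lie in the same block, with weight $w$ and configuration $\bc$. By \eqref{Q} we must show that $\cP(\bc)\subseteq\cQ(\bc)$. Take $\bc^\pm$ and $\Theta^\pm$ as in Section~\ref{oppsec}. We claim that
\begin{equation}\label{key}
\cP(\bc^+)\subseteq\Theta^+\Theta^-\cQ(\bc^-).
\end{equation}

Take $\bmu$ of level $t$. The tuples of level $t$ all have the same type, which is good by Proposition~\ref{good}. So by \eqref{Q} and Lemma~\ref{hw}(4), $\pi_t\Delta_+(\bmu)$ is an iterated extension of objects $\pi_t\nabla_+(\bla)\sh a[b]$ with $\omega(\bla)=t$ and $a\geq b$. By Lemma~\ref{long}, it is therefore an iterated extension of objects $\pi_tX(\bla)\sh a[b]$ with $\omega(\bla)=t$ and $a\geq b$.

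Now $\Delta_+(\bmu)$ and these $X(\bla)$ all lie in $\cD_t^\Delta$, on which $\pi_t$ is an equivalence. So $\Delta_+(\bmu)$ is itself an iterated extension of objects $X(\bla)\sh a[b]$ with $a\geq b$. This proves \eqref{key}.

Using Proposition~\ref{wall}(1) on either side of \eqref{key}, we obtain
\[
\Theta^+\cP(\bc)\subseteq\cP(\bc^+)\subseteq\Theta^+\Theta^-\cQ(\bc^-)\subseteq\Theta^+\cQ(\bc).
\]
Since $\Theta^+$ is an equivalence, $\cP(\bc)\subseteq\cQ(\bc)$.
\end{proof}

Combining this with Lemma~\ref{schur} gives our result for Specht modules.

\begin{cory}\label{specht}
Suppose $\cH_n$ has quantum characteristic $e\geq3$, over any field. Then every non-zero homogeneous homomorphism $S^\la\to S^\mu$ has non-negative degree. More generally, for $0\leq k\leq e-3$ the space $\Ext^k_{\cH_n}(S^\la,S^\mu)$ is zero in degrees less than $-k$.
\end{cory}

\begin{rmks}\leavevmode
\begin{enumerate}
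\item The hypothesis $e\geq3$ is necessary. When $e=2$, the modules $S^{(2)}$ and $S^{(1^2)}$ are lifts of the same one-dimensional module, lying in degrees $1$ and $0$. So there is a homomorphism $S^{(2)}\to S^{(1^2)}$ of degree $-1$.
\item In characteristic $p>0$ we cannot replace `non-negative' with `positive', even when $\la\neq\mu$. Take $\la=(ep-1,e)$ and $\mu=(ep+e-1)$. These lie in a Steinberg block for quantum $\mathrm{GL}_2$, where the inclusion of the $\mathrm{SL}_2$-Weyl module of highest weight $p-2$ in that of highest weight $p$ gives a non-zero map $\Delta(\la)\to\Delta(\mu)$. In characteristic zero, $\Delta(\mu)$ has no composition factor labelled by a two-part partition. So in characteristic $p$ the multiplicity $[\Delta(\mu):L(\la)]_v$ is bar-invariant. It is a single power of $v$, so the map has degree zero.
\item We have treated level one only. For Ariki--Koike algebras the corresponding subquotients of Rouquier blocks are more complicated, and Lemma~\ref{peel} does not apply as it stands.
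\end{enumerate}
\end{rmks}

\subsection{Graded decomposition numbers}

We end by showing that negative powers of $v$ can occur in a block only if there is also an off-diagonal constant term.

\begin{cory}\label{constant}
Suppose that in some block of $\cS_n$, the multiplicity $[\Delta(\mu):L(\la)]_v$ has zero constant term whenever $\la\neq\mu$. Then all these multiplicities lie in $v\mathbb N[v]$, and they coincide with the graded decomposition numbers in characteristic zero.
\end{cory}

\begin{proof}
We show by induction along $\preceq$ that every composition factor of $R=\rad\Delta(\mu)$ has the form $L(\la)\sh j$ with $j>0$, and that $L(\mu)\in\cQ$.

Suppose $R$ has a factor $L(\la)\sh d$ with $d<0$, and choose $\la$ maximal with this property. Let $L(\nu)\sh j$ be any factor of $R$, and suppose $\Hom^{1,d-j}(\Delta(\la),L(\nu))\neq0$. Then $\nu\succ\la$, and $j\leq d+1\leq0$ because $L(\nu)\in\cQ$. This contradicts either the hypothesis or the choice of $\la$. So $\Delta(\la)\sh d$ has no degree-preserving extensions with any factor of $R$, and therefore
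\[
\dim\Hom^{0,d}(\Delta(\la),R)=[R:L(\la)\sh d]>0.
\]
This contradicts Theorem~\ref{main}. So all factors of $R$ have positive shift, and $R[1]\in\cQ$. The triangle $\Delta(\mu)\to L(\mu)\to R[1]$ and Theorem~\ref{main} now give $L(\mu)\in\cQ$, completing the induction.

The classes $[L(\mu)]$ thus form a bar-invariant basis which is congruent to the standard basis modulo $v$, and there is at most one such basis. The bar involution is determined by the graded characters of the standard modules, so it does not depend on $\bbf$. In characteristic zero the simple modules give a basis with the same two properties \cite{vv,web1}, and the result follows.
\end{proof}

\section{Index of notation}\label{indsec}

\begin{tabular}{@{}lll@{}}
$\preceq$, $\ct(\la)$ & the order on partitions, and the sum of the contents & \ref{absec}\\
$\bc$, $\bla(\bc)$ & a configuration, and the partition it assigns to $\bla$ & \ref{absec}\\
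$h_\bc$ & a function increasing along $\preceq$ & \ref{absec}\\
$\sh a$, $\{a\}$ & the grading shift, and $\sh a[a]$ & \ref{hwsec}\\
$\Hom^{k,d}$ & the degree $d$ part of $\Ext^k$ & \ref{hwsec}\\
$\cP$, $\cQ$ & extensions of the $\Delta(\la)\sh a[b]$, or the $\nabla(\la)\sh a[b]$, with $a\geq b$ & \ref{hwsec}\\
$\cS_n$, $\cH_n$ & the graded Schur and Hecke algebras & \ref{schursec}\\
$\cD(\bc)$ & the derived category of a block & \ref{schursec}\\
$\Theta$ & a Rickard equivalence & \ref{ricksec}\\
$x^*$, $b(x)$ & the opposite word, and the number of minority signs & \ref{famsec}\\
$\omega$, $\cN_{\leq t}$ & the level, and the filtration it defines & \ref{movesec}\\
$\bc^\pm$, $X(\bla)$ & the Rouquier configurations, and $\Theta^+\Theta^-\nabla_-(\bla)$ & \ref{oppsec}\\
$G$ & the functor adding $s$ nodes to two adjacent components & \ref{pierisec}
\end{tabular}

\end{document}
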